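\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\us}{\underline\sigma}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\dn}{\partial_{\bf n}}
\allowdisplaybreaks

\begin{document}

\title{\bf A short proof of symmetry breaking for vascular tumors with a necrotic core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the bifurcation theorem of Song, Hu and Wang for a stationary model of a vascular tumor with a necrotic core. The theorem produces nonradial solutions from the radial one at values $\mu_n$ of the proliferation rate, for all sufficiently large even $n$. We describe the necrotic boundary through the level surfaces of the nutrient concentration, which turns the problem into one smooth equation in ordinary H\"older spaces. Its linearization is analyzed by an integral identity and a Riccati comparison. No Bessel functions, diffraction estimates or Nash--Moser iteration are needed. The same argument shows that $0<\mu_2<\mu_3<\cdots$, so bifurcation occurs for every even $n\ge2$.
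\\
{2020 Mathematics Subject Classification:} 35R35, 35B32, 92C50
\end{abstract}

\section{Introduction}

A solid tumor that outgrows its nutrient supply develops a core of dead cells. Free boundary models of this process go back to Greenspan \cite{Gr} and to Byrne and Chaplain \cite{BC}. Friedman and Lam \cite{FL} represented the supply through blood vessels by a Robin condition. Let $\Omega\subset\mathbb R^3$ be the tumor, $D\Subset\Omega$ its necrotic core, $\sigma$ the nutrient concentration and $p$ the pressure. We consider the stationary problem
\begin{align}
&\Delta\sigma=\sigma I_{\Omega\setminus D},\qquad
-\Delta p=\mu(\sigma-\ts)I_{\Omega\setminus D}&&\text{in }\Omega,\label{P1}\\
&\sigma=\us&&\text{in }D,\label{P2}\\
&[\dn\sigma]=[p]=[\dn p]=0&&\text{on }\partial D,\label{P3}\\
&\dn\sigma+\beta(\sigma-1)=0,\qquad p=\kappa,\qquad \dn p=0&&\text{on }\partial\Omega.\label{P4}
\end{align}
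Here $I$ is an indicator function, brackets denote jumps, $\bf n$ is the outward normal, and $\kappa$ is the mean curvature, equal to $1/R$ on a sphere of radius $R$. The constants $\beta>0$ and $\mu>0$ measure vascular supply and proliferation. The thresholds for necrosis and for net growth satisfy $0<\us<\ts<1$.

For tumors without a core, nonradial solutions were constructed by Fontelos and Friedman \cite{FF} under a Dirichlet condition on $\sigma$, and by Huang, Zhang and Hu \cite{HZH} under the Robin condition. With a core and the Dirichlet condition, Hao et al.\ \cite{Hao} treated the planar problem with the help of numerical computation, and Wu \cite{Wu} treated multilayered tumors. Lu, Hao, Hu and Li \cite{LHHL} studied a planar model whose core is held fixed.

The work closest to the present one is that of Song, Hu and Wang \cite{SHW}. They showed that each core radius $\rho$ determines a radial solution of \eqref{P1}--\eqref{P4}. Their main theorem \cite[Theorem 5.1]{SHW} gives a nonradial branch at an explicit value $\mu_n$ for each even $n$ beyond some threshold $n^{**}$, together with the expansions of both free boundaries. Their proof estimates the perturbed solution by Schauder theory for diffraction problems and studies the linearization through modified Bessel functions. The nondegeneracy of the radial mode alone takes a long explicit computation. We prove the theorem anew, using no result of \cite{SHW}, and obtain it with $n^{**}=2$ (see Theorem \ref{main}). To our knowledge this value is new.

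There are three simplifications. The first concerns $\partial D$. Since $\nabla\sigma$ vanishes there, the usual flattening of $\partial D$ loses a derivative; for a related model, Cui \cite{Cui} used the Nash--Moser theorem to overcome this. Near $\partial D$ we take as unknown the displacement $\xi$ of the level surfaces of $\sigma$, and write it as $\xi=-v/u'$, where $u$ is the radial profile. Although $\xi$ has one derivative fewer than $v$, its second derivatives occur only in the product $u'\nabla^2\xi$, so nothing is lost. Secondly, we write down a particular solution of the pressure equation. The core then enters only through its Newtonian potential, evaluated on the distant surface $\partial\Omega$. Thirdly, we divide each linearized mode by the translation mode $u'$. This extracts the factor $(n-1)(n+2)$ from the $n$th eigenvalue, and a single inequality then handles the radial mode and orders the $\mu_n$.

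Several ingredients have precedents. Level surfaces as coordinates belong to the hodograph method of Kinderlehrer and Nirenberg \cite{KN}, and $v$ is the ``good unknown'' of Alinhac \cite{Al}. Fall, Minlend and Weth \cite{FMW} removed the same loss of derivatives in the Schiffer problem by expressing the boundary through the normal derivative of the unknown function; see also \cite{CF}. They work in specially constructed anisotropic spaces, which we avoid by dividing by $u'$ throughout a layer. The use of the Crandall--Rabinowitz theorem on even zonal harmonics, the parametrization of radial solutions by $\rho$, and the comparison of consecutive modes by the maximum principle follow \cite{FF,Hao,SHW}.

Section 2 lists the standard tools, and Section 3 treats the radial solution. Section 4 sets up the equation and linearizes it. Section 5 locates the bifurcation points and proves the theorem.

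\section{Preliminaries}

Write $x=r\omega$, with $\omega$ in the unit sphere $\Sigma$. Functions on a surface $r=R+S(\omega)$ are regarded as functions on $\Sigma$. Call a function \emph{symmetric} if it is invariant under rotations about the $x_3$-axis and under $x_3\mapsto-x_3$. The zonal harmonics $Y_{n,0}$ with $n$ even form an orthonormal basis of the symmetric functions in $L^2(\Sigma)$. We use the classical formulas $\Delta_\omega Y_{n,0}=-n(n+1)Y_{n,0}$ and
\begin{equation}\label{layer}
\int_\Sigma\frac{Y_{n,0}(\omega')\,d\omega'}{4\pi|r\omega-\rho\omega'|}
=\frac{\rho^n}{(2n+1)r^{n+1}}Y_{n,0}(\omega),\qquad r>\rho,
\end{equation}
and the expansion of the mean curvature of $r=R+\ep S$,
\begin{equation}\label{curv}
\kappa=\frac1R-\frac{\ep}{R^2}\Big(S+\frac12\Delta_\omega S\Big)+O(\ep^2).
\end{equation}

Fix $0<\alpha<1$. ``Smooth'' means $C^\infty$. Recall that $f\mapsto\Psi(\cdot,f)$ is a smooth map in $C^{j+\alpha}$ when $\Psi$ is smooth, and that inversion of bounded operators is smooth. By Schauder theory \cite[Chapter 6]{GT}, for $j\ge2$ each of the following defines an isomorphism from $C^{j+\alpha}$ onto its data space:
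\begin{itemize}
\item[(S1)] $\Delta$ in a ball $B_R$, with boundary operator $f$ or $\partial_rf+f$;
\item[(S2)] $\Delta-1$ in a shell $\rho<r<R$, on functions vanishing at $r=\rho$, with boundary operator $\partial_rf+\beta f$ at $r=R$;
\item[(S3)] $1-\Delta_\omega$ on $\Sigma$.
\end{itemize}
The data are $C^{j-2+\alpha}$ for the equations, $C^{j+\alpha}$ for the Dirichlet condition and $C^{j-1+\alpha}$ for the Robin conditions.

Let $\Lambda_Sf$ be the outward normal derivative of the harmonic function in $\{r<R+S\}$ with boundary values $f$. Thus $\Lambda_S1=0$ and $\Lambda_0Y_{n,0}=(n/R)Y_{n,0}$.

\begin{lemma}\label{DN}
Let $j\ge2$. The operator $\Lambda_S:C^{j+\alpha}(\Sigma)\to C^{j-1+\alpha}(\Sigma)$ depends smoothly on small $S\in C^{j+\alpha}(\Sigma)$, and $\Lambda_0+1$ is an isomorphism.
\end{lemma}

\begin{proof}
Pull the Dirichlet problem back to $B_R$ by $r\omega\mapsto(r+\eta(r)S(\omega))\omega$, where the cutoff $\eta$ is $0$ near $0$ and $1$ near $R$. The resulting operator is smooth in $S$, and it is invertible at $S=0$ by (S1). Hence its inverse is smooth in $S$, as is the pulled-back normal derivative. The last assertion is (S1) for the Robin condition.
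\end{proof}

We shall also use the following \emph{crossing principle}. If $f\in C^1((\rho,R])$ satisfies $f<c$ near $\rho$, and $f'<0$ wherever $f=c$, then $f<c$ on $(\rho,R]$. Indeed, $f'\ge0$ at a first point where $f=c$.

\begin{theorem}[{Crandall--Rabinowitz \cite[Theorems 1.7 and 1.18]{CR}}]\label{CR}
Let $X,Y$ be Banach spaces, and let $F$ be a smooth map from a neighborhood of $(0,\mu_*)$ in $X\times\mathbb R$ to $Y$, with $F(0,\mu)\equiv0$. Put $L_\mu=F_x(0,\mu)$. Suppose that $L_{\mu_*}$ is Fredholm of index zero, that its kernel is spanned by $x_*\ne0$, and that $\partial_\mu L_\mu x_*|_{\mu=\mu_*}$ is not in its range. Then the zeros of $F$ near $(0,\mu_*)$ consist of the line $x=0$ and a smooth curve $(x(\ep),\mu(\ep))$ with $x(\ep)=\ep x_*+O(\ep^2)$ and $\mu(0)=\mu_*$.
\end{theorem}

\section{Radially symmetric stationary solutions}

Fix $\beta>0$, $0<\us<1$ and $\rho>0$. The function
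$$
u(r)=\us\,\frac{\rho\cosh(r-\rho)+\sinh(r-\rho)}{r},\qquad r>0,
$$
is the solution of
\begin{equation}\label{u}
u''+\frac2ru'=u,\qquad u(\rho)=\us,\qquad u'(\rho)=0.
\end{equation}
For $r>\rho$ we have $r^2u'=\int_\rho^rs^2u\,ds$. Hence $0<u'<ru/3$, and so $u''>0$. Also $u''(\rho)=\us$.

\begin{theorem}\label{radial}
There is exactly one pair $R>\rho$, $\ts$ for which \eqref{P1}--\eqref{P4} has a radial solution with $D=B_\rho$ and $\Omega=B_R$. This pair is independent of $\mu>0$, and $\us<\ts<u(R)<1$.
\end{theorem}

\begin{proof}
The nutrient must be $\sigma_s=u(\max\{r,\rho\})$. On $[\rho,\infty)$ the function $u'+\beta u$ increases strictly from $\beta\us<\beta$ to $\infty$. So the Robin condition $u'(R)+\beta u(R)=\beta$ determines $R$, and it gives $u(R)<1$. Put
$$
g=u-\ts,\qquad P_s(r)=\ts\Big(\frac{r^2}6+\frac{\rho^3}{3r}\Big)-u(r).
$$
Then
\begin{equation}\label{Ps}
r^2P_s'(r)=-\int_\rho^rs^2g(s)\,ds,
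\end{equation}
so the pressure must be $p_s=1/R+\mu\big(P_s(\max\{r,\rho\})-P_s(R)\big)$. The remaining condition $p_s'(R)=0$ says that $\ts$ is the mean value of $u$ over the shell $\rho<|x|<R$. This mean lies strictly between $u(\rho)$ and $u(R)$.
\end{proof}

We keep these values of $R$ and $\ts$ from now on. Since $g$ is increasing with mean zero, \eqref{Ps} gives
\begin{equation}\label{signs}
P_s'(\rho)=P_s'(R)=0,\qquad P_s'>0\ \text{ in }(\rho,R),\qquad -P_s''(R)=g(R)>0.
\end{equation}
We also set
\begin{equation}\label{lambda}
\lambda=u''(R)+\beta u'(R)>0.
\end{equation}
Differentiating \eqref{u} shows that
\begin{equation}\label{du}
u'''+\frac2ru''=\Big(1+\frac2{r^2}\Big)u'.
\end{equation}

\begin{lemma}\label{profile}
On $(\rho,R]$ let $z=u''/u'$, $y=rz$ and $\delta=z'/z^2$. Then
$$
\delta<\frac12\qquad\text{and}\qquad\delta+\frac2{y^2}<1.
$$
\end{lemma}

\begin{proof}
Let $f=(y-1)(y+4)-r^2$. By \eqref{du},
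$$
ry'=r^2+2-y-y^2=2(y-1)-f.
$$
Both $y$ and $f$ tend to $+\infty$ as $r\downarrow\rho$. At a zero of $f$ we have $y\ne1$ and
$$
rf'=2(y-1)(2y+3)-2(y-1)(y+4)=2(y-1)^2>0.
$$
The crossing principle, applied to $-f$, gives $f>0$. Thus $y$ never equals $1$, so $y>1$. Finally $\delta=(ry'-y)/y^2<(y-2)/y^2$, which implies both inequalities.
\end{proof}

\section{Linearized problem}

Let $E=\{\rho<|x|<R\}$, and fix an integer $m\ge4$. We use the following spaces, in which all functions are symmetric:
\begin{align*}
X&=\{(v,S)\in C^{m+\alpha}(\overline E)\times C^{m+\alpha}(\Sigma):\ v=0\text{ on }r=\rho\},\\
Y&=C^{m-2+\alpha}(\overline E)\times C^{m-1+\alpha}(\Sigma)\times C^{m-3+\alpha}(\Sigma).
\end{align*}
Choose a smooth cutoff $\chi(r)$ equal to $1$ near $\rho$ and to $0$ near $R$. For $(v,S)\in X$ put
\begin{equation}\label{chart}
\xi=-\chi\frac v{u'}+(1-\chi)S,\qquad
U=u+v+u'\xi=u+(1-\chi)(v+u'S).
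\end{equation}
The function $u'/(r-\rho)$ is smooth and positive on $[\rho,R]$, and
$$
\frac{v(r\omega)}{r-\rho}=\int_0^1(\partial_rv)\big((\rho+t(r-\rho))\omega\big)\,dt.
$$
Hence $(v,S)\mapsto\xi$ is a bounded linear map into $C^{m-1+\alpha}(\overline E)$. Its boundary values are $S$ on $r=R$ and
\begin{equation}\label{T}
T=-\frac1{\us}\,\partial_rv\big|_{r=\rho}
\end{equation}
on $r=\rho$. For small $(v,S)$ the map $H(r\omega)=(r+\xi(r\omega))\omega$ is therefore a diffeomorphism of $\overline E$ onto $\overline\Omega\setminus D$, where
$$
D=\{r<\rho+T(\omega)\},\qquad\Omega=\{r<R+S(\omega)\}.
$$
Define $\sigma=U\circ H^{-1}$ in $\overline\Omega\setminus D$ and $\sigma=\us$ in $D$. Since $U=u$ near $r=\rho$, \emph{the conditions $\sigma=\us$ and $\nabla\sigma=0$ on $\partial D$ hold automatically}. For small $(v,S)$ we also have $\sigma>\us$ in $\Omega\setminus\overline D$.

For the pressure, introduce
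$$
P=\ts\Big(\frac{|x|^2}6+N\Big)-\sigma,\qquad N(x)=\int_D\frac{dx'}{4\pi|x-x'|}.
$$
Then $P\in C^1(\overline\Omega)$. Define $F(v,S,\mu)=(F_1,F_2,F_3)$ by
\begin{align*}
F_1&=(\Delta\sigma-\sigma)\circ H&&\text{in }E,\\
F_2&=\dn\sigma+\beta(\sigma-1)&&\text{on }\partial\Omega,\\
F_3&=\Lambda_S(\kappa-\mu P)+\mu\,\dn P&&\text{on }\partial\Omega.
\end{align*}
If $F_1=0$, then $-\Delta P=(\sigma-\ts)I_{\Omega\setminus D}$, because $-\Delta N=I_D$. Let $p$ be $\mu P$ plus the harmonic function in $\Omega$ with boundary values $\kappa-\mu P$. Then $p$ satisfies \eqref{P1} and \eqref{P3}, with $p=\kappa$ and $\dn p=F_3$ on $\partial\Omega$. Thus \emph{every zero of $F$ gives a solution of \eqref{P1}--\eqref{P4}}. At $(v,S)=0$ we have $P=P_s$ in $E$, so $F(0,0,\mu)=0$ by Theorem \ref{radial}.

\begin{lemma}\label{smooth}
For a small neighborhood $\mathcal O$ of $0$ in $X$, the map $F:\mathcal O\times\mathbb R\to Y$ is smooth.
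\end{lemma}

\begin{proof}
The construction commutes with orthogonal transformations, so it preserves symmetry. By \eqref{chart}, $U\in C^{m+\alpha}(\overline E)$ is a continuous affine function of $(v,S)$.

By the chain rule, $F_1$ is a smooth function of
$$
x,\quad\xi,\quad\nabla\xi,\quad U,\quad\nabla U,\quad\nabla^2U,\quad\nabla U\otimes\nabla^2\xi.
$$
Only the last entry is not evidently a smooth map into $C^{m-2+\alpha}(\overline E)$. Write it as
$$
\omega\otimes u'\nabla^2\xi+\nabla(U-u)\otimes\nabla^2\xi.
$$
The second term is a bounded quadratic map into $C^{m-2+\alpha}$, because $U-u$ vanishes in a fixed layer around $r=\rho$ and $\xi$ is $C^{m+\alpha}$ away from $r=\rho$. For the first term, $u'\xi=U-u-v$ belongs to $C^{m+\alpha}(\overline E)$. Therefore
$$
u'\nabla^2\xi=\nabla^2(u'\xi)-\nabla u'\otimes\nabla\xi-\nabla\xi\otimes\nabla u'-\xi\,\nabla^2u'
$$
is a bounded linear map into $C^{m-2+\alpha}(\overline E)$. So $F_1$ is smooth.

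Near $r=R$ we have $\xi=S$. Hence $\bf n$ and the traces of $\sigma$ and $\nabla\sigma$ on $\partial\Omega$ are smooth maps into $C^{m-1+\alpha}(\Sigma)$, and $\kappa$ is a smooth map into $C^{m-2+\alpha}(\Sigma)$. In particular $F_2$ is smooth. Next,
\begin{equation}\label{N}
N(x)=\int_\Sigma\int_0^1\frac{(\rho+T(\omega'))^3\,t^2}{4\pi\,|x-t(\rho+T(\omega'))\omega'|}\,dt\,d\omega'.
\end{equation}
At $x=(R+S(\omega))\omega$ the denominator is bounded away from zero. The integrand and its $x$-gradient are then smooth functions of $\omega$, $S(\omega)$ and $T(\omega')$, uniformly in $(t,\omega')$. So the traces of $N$ and $\nabla N$ are smooth maps into $C^{m+\alpha}(\Sigma)$. Lemma \ref{DN} with $j=m-2$ now shows that $F_3$ is smooth.
\end{proof}

\begin{lemma}\label{linear}
The derivative $L_\mu$ of $F$ with respect to $(v,S)$ at $(0,0,\mu)$ has the components
\begin{equation}\label{L}
\begin{split}
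&\Delta v-v,\qquad\qquad\partial_rv+\beta v+\lambda S,\\
&-\frac1{R^2}\Lambda_0\Big(S+\frac12\Delta_\omega S\Big)-\mu g(R)S+\mu(\partial_r-\Lambda_0)(\ts N_1-v).
\end{split}
\end{equation}
The last two are evaluated at $r=R$, and, with $T$ as in \eqref{T},
$$
N_1(x)=\rho^2\int_\Sigma\frac{T(\omega')\,d\omega'}{4\pi|x-\rho\omega'|}.
$$
The operator $L_\mu:X\to Y$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Evaluate $F$ at $(\ep v,\ep S,\mu)$. The quantities expanded below are smooth in $\ep$ in their H\"older spaces, by the preceding proof, so it suffices to find their first-order terms pointwise. By \eqref{chart},
$$
(\sigma-u)\circ H=u+\ep(v+u'\xi)-u(r+\ep\xi)=\ep v+O(\ep^2)\quad\text{in }C^2(\overline E).
$$
Moreover $H={\rm id}+O(\ep)$ in $C^2$, ${\bf n}=\omega+O(\ep)$ and ${\bf n}\cdot\omega=1+O(\ep^2)$. Since $\Delta u=u$ for $r>0$, this and \eqref{lambda} give the first two components.

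Differentiating \eqref{N} gives $N=\rho^3/(3r)+\ep N_1+O(\ep^2)$ in $C^2$ near $r=R$. Thus, by \eqref{signs}, on $\partial\Omega$ we have
\begin{align*}
P&=P_s(R)+\ep(\ts N_1-v)+O(\ep^2),\\
\dn P&=\ep\big(-g(R)S+\partial_r(\ts N_1-v)\big)+O(\ep^2).
\end{align*}
Now use \eqref{curv}. Since $\Lambda_{\ep S}$ annihilates constants and $\Lambda_{\ep S}=\Lambda_0+O(\ep)$, we obtain the third component.

Finally, the operator
$$
(v,S)\mapsto\Big(\Delta v-v,\ \partial_rv+\beta v,\ \frac1{2R^2}(\Lambda_0+1)(1-\Delta_\omega)S\Big)
$$
is an isomorphism by (S2), (S3) and Lemma \ref{DN}. Its difference from $L_\mu$ maps $X$ boundedly into $\{0\}\times C^{m+\alpha}(\Sigma)\times C^{m-2+\alpha}(\Sigma)$, and so is compact as a map into $Y$.
\end{proof}

We now separate variables. For $n\ge0$ let $Q_n$ solve
\begin{equation}\label{Q}
Q_n''+\frac2rQ_n'=\Big(1+\frac{n(n+1)}{r^2}\Big)Q_n,\qquad Q_n(\rho)=0,\qquad Q_n'(R)+\beta Q_n(R)=1.
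\end{equation}
For the solution of this equation with initial data $Q(\rho)=0$, $Q'(\rho)=1$, the function $r^2Q'$ is increasing. Hence $Q_n$ exists, is unique, and is a positive multiple of $Q$. In particular $Q_n'>0$ on $[\rho,R]$.

Suppose that the first two components of $L_\mu(v,S)$ vanish, and let $S_n$ be the $Y_{n,0}$-coefficient of $S$. By \eqref{Q} and \eqref{T}, the corresponding coefficients of $v$ and $T$ are
\begin{equation}\label{coef}
v_n=-\lambda Q_n(r)S_n,\qquad T_n=\frac{\lambda}{\us}Q_n'(\rho)S_n.
\end{equation}
By \eqref{layer}, the coefficient of $(\partial_r-\Lambda_0)N_1$ is $-(\rho/R)^{n+2}T_n$. Hence the coefficient of the third component of $L_\mu(v,S)$ is
\begin{equation}\label{symbol}
(A_n-\mu B_n)S_n,
\end{equation}
where, with $\ell_n=n(n+1)-2=(n-1)(n+2)$,
\begin{equation}\label{AB}
A_n=\frac{n\ell_n}{2R^3},\qquad
B_n=g(R)-\lambda\Big(Q_n'(R)-\frac nRQ_n(R)\Big)+\lambda\frac{\ts}{\us}\Big(\frac\rho R\Big)^{n+2}Q_n'(\rho).
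\end{equation}
The quantities $\lambda$, $Q_n$, $A_n$ and $B_n$ are those denoted by the same symbols in \cite{SHW}.

\section{Symmetry-breaking solutions}

It remains to study the numbers $B_n$. For $n\ge0$ define
$$
h_n=\frac{\lambda Q_n}{u'},\qquad q_n(r)=\frac1{u'(r)^2}\int_\rho^r(u')^2h_n\,ds,\qquad w_n=\frac{zq_n}{h_n},
$$
with $z=u''/u'$ as in Lemma \ref{profile}. All three functions are positive on $(\rho,R]$. Both $Q_n$ and $u'$ have a simple zero at $\rho$. So $h_n$ is smooth on $[\rho,R]$, with $\us h_n(\rho)=\lambda Q_n'(\rho)>0$, and $w_n\to1/3$ as $r\downarrow\rho$. Equations \eqref{du} and \eqref{Q} give $(r^2(u')^2h_n')'=\ell_n(u')^2h_n$. Therefore
\begin{equation}\label{system}
r^2h_n'=\ell_nq_n,\qquad q_n'=h_n-2zq_n.
\end{equation}

\begin{lemma}\label{identity}
For every $n\ge0$ we have $R^2B_n=\ell_nC_n$, where
\begin{equation}\label{C}
C_n=\frac{g(R)u'(R)}{\lambda}\,q_n(R)+2\int_\rho^R\Big(\frac rR\Big)^nP_s'(r)\Big[(1-w_n)h_n+\frac nrq_n\Big]dr.
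\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Q}, $\big(r^{n+2}(Q_n'-nQ_n/r)\big)'=r^{n+2}Q_n$. Integrate this over $(\rho,R)$, insert the result in \eqref{AB}, and use $\lambda Q_n=g'h_n$. We get
\begin{align*}
R^{n+2}B_n&=R^{n+2}g(R)-\rho^{n+2}g(\rho)h_n(\rho)-\int_\rho^Rg'\,r^{n+2}h_n\,dr\\
&=R^{n+2}g(R)\big(1-h_n(R)\big)+\int_\rho^Rg\,(r^{n+2}h_n)'\,dr.
\end{align*}
The Robin condition in \eqref{Q} reads $\lambda h_n(R)+u'(R)h_n'(R)=\lambda$. So
$$
1-h_n(R)=\frac{\ell_nu'(R)q_n(R)}{\lambda R^2}.
$$
In the integral, substitute $g=-r^{-2}(r^2P_s')'$ and integrate by parts. There are no boundary terms, by \eqref{signs}. The new integrand is $P_s'$ times
$$
r^2\big(r^{-2}(r^{n+2}h_n)'\big)'=r^n\big[(r^2h_n')'+2nrh_n'+\ell_nh_n\big]
=2\ell_nr^n\Big[h_n-zq_n+\frac nrq_n\Big],
$$
by \eqref{system}. Division by $R^n$ gives the claim.
\end{proof}

\begin{lemma}\label{riccati}
For every $n\ge0$ we have $w_{n+1}<2/3$ and
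\begin{equation}\label{key}
(n+1)w_n-nw_{n+1}<1\qquad\text{on }(\rho,R].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{system}, $w_n$ satisfies the Riccati equation
$$
\frac{w_n'}z=1-(2-\delta)w_n-\frac{\ell_nw_n^2}{y^2},\qquad w_n(\rho+)=\frac13.
$$
Write $a=w_n$ and $b=w_{n+1}$. Since $\ell_{n+1}\ge0$ and $\delta<1/2$, we have $b'<0$ wherever $b=2/3$. The crossing principle gives $b<2/3$.

The function $M=(n+1)a-nb$ also tends to $1/3$ at $\rho$, and
$$
\frac{M'}z=1-(2-\delta)M+\frac K{y^2},
$$
where
\begin{align*}
K&=n\ell_{n+1}b^2-(n+1)\ell_na^2\\
&=2M^2-n(n+1)\big[2(a-b)^2+(n+1)a^2-(n+2)b^2\big].
\end{align*}
At a point where $M=1$ we have $(n+1)a=1+nb>(n+\frac32)b$. Since $(n+\frac32)^2>(n+1)(n+2)$, it follows that $(n+1)a^2>(n+2)b^2$. Thus $K\le2$ at that point, and Lemma \ref{profile} gives $M'/z\le-1+\delta+2/y^2<0$. The crossing principle yields $M<1$.
\end{proof}

\begin{lemma}\label{order}
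We have $B_0<0$, $B_1=0$, and $B_n>0$ for $n\ge2$. The numbers
\begin{equation}\label{mu}
\mu_n=\frac{A_n}{B_n}=\frac n{2RC_n},\qquad n\ge2,
\end{equation}
are positive and increase strictly to $\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{riccati} gives $w_n<1$ for all $n$; for $n=0$ this is \eqref{key}. By \eqref{signs} and \eqref{C}, every $C_n$ is positive. So $B_n$ has the sign of $\ell_n=(n-1)(n+2)$.

The difference $d=Q_n-Q_{n+1}$ satisfies $d(\rho)=0$, $d'(R)+\beta d(R)=0$ and
$$
-d''-\frac2rd'+\Big(1+\frac{n(n+1)}{r^2}\Big)d=\frac{2(n+1)}{r^2}Q_{n+1}\ge0.
$$
It cannot have a negative minimum, either in $(\rho,R)$ or at $R$. Hence $Q_n$, and with it $h_n$ and $q_n$, are nonincreasing in $n$. For $n\ge1$, inequality \eqref{key} says precisely that $(1-w_n)/n$ is decreasing in $n$. Now consider
$$
\frac{C_n}n=\frac{g(R)u'(R)}{\lambda}\,\frac{q_n(R)}n+2\int_\rho^R\Big(\frac rR\Big)^nP_s'\Big[\frac{1-w_n}n\,h_n+\frac{q_n}r\Big]dr.
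$$
Every factor is positive and nonincreasing in $n$, and the first term is strictly decreasing. So $C_n/n$ decreases strictly, and it tends to $0$ by dominated convergence.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\beta>0$, $0<\us<1$ and $\rho>0$, and let $R$, $\ts$ be as in Theorem \ref{radial}. For every even $n\ge2$, the number $\mu_n$ in \eqref{mu} is a bifurcation point of symmetry-breaking solutions of \eqref{P1}--\eqref{P4}. More precisely, for small $|\ep|$ there are solutions with $\mu=\mu_n+O(\ep)$, equal to the radial solution at $\ep=0$, whose free boundaries are
\begin{align*}
\partial\Omega_\ep:&\quad r=R+\ep Y_{n,0}(\omega)+O(\ep^2),\\
\partial D_\ep:&\quad r=\rho+\ep\frac{\lambda}{\us}Q_n'(\rho)Y_{n,0}(\omega)+O(\ep^2).
\end{align*}
Here $\lambda$ and $Q_n$ are given by \eqref{lambda} and \eqref{Q}. For any prescribed $m\ge4$ and $0<\alpha<1$, the two boundaries are smooth in $\ep$, and the expansions hold, in $C^{m+\alpha}(\Sigma)$ and $C^{m-1+\alpha}(\Sigma)$ respectively.
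\end{theorem}

\begin{proof}
We apply Theorem \ref{CR} at $\mu_*=\mu_n$. By Lemmas \ref{smooth} and \ref{linear}, $F$ is smooth and $L_{\mu_n}$ is Fredholm of index zero. By Lemma \ref{order},
$$
A_0-\mu_nB_0=-\mu_nB_0\ne0,\qquad A_j-\mu_nB_j=B_j(\mu_j-\mu_n)\ne0\quad(j\ge2,\ j\ne n).
$$
Only even modes occur in $X$. So \eqref{coef} and \eqref{symbol} show that the kernel of $L_{\mu_n}$ is spanned by
$$
x_*=(-\lambda Q_nY_{n,0},\,Y_{n,0}).
$$
Moreover $\partial_\mu L_\mu x_*=(0,0,-B_nY_{n,0})$, with $B_n\neq0$. This is not in the range of $L_{\mu_n}$: by \eqref{symbol}, any element $(0,0,f)$ of that range has $f$ orthogonal to $Y_{n,0}$.

We obtain a smooth curve of zeros of $F$ with $(v,S)=\ep x_*+O(\ep^2)$ in $X$, and hence a curve of solutions of \eqref{P1}--\eqref{P4}. The expansion of $\partial\Omega_\ep$ is that of $S$, and the expansion of $\partial D_\ep$ follows from \eqref{T}. For small $\ep\ne0$ the mean curvature of $\partial\Omega_\ep$ is not constant, by \eqref{curv}, so $\Omega_\ep$ is not a ball.
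\end{proof}

\begin{remark}\rm
The change of unknowns \eqref{chart} misses no nearby symmetric solution with $\sigma>\us$ outside $\overline D$. Indeed, by (S2) and the implicit function theorem, $F_1=F_2=0$ has a solution $v=v(S)$, smooth in $S$, for each small $S$. On the other hand, any such $\sigma$ solves $\Delta\sigma=f(\sigma)$ with the nondecreasing function $f(s)=sI_{\{s>\us\}}$. The Robin problem for this equation has at most one solution, as one sees by testing with the difference of two solutions. So every such solution, with $S$ small in $C^{m+\alpha}$ and $\mu$ near $\mu_n$, is a zero of $F$. It is therefore radial or lies on the branch of Theorem \ref{main}.
\end{remark}

\end{document}
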